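\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cthm}{Theorem}
\renewcommand{\thecthm}{\Alph{cthm}}
\newtheorem{ccor}[cthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
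\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Descent of K-injectivity beyond noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shaul proved that over a commutative noetherian ring $A$, K-injectivity of a complex of injective modules can be tested after coextension of scalars to the local rings of $A$, or to a faithfully flat $A$-algebra. We determine how far these tests extend. Over any commutative coherent ring, we characterize the families of algebras of finite flat dimension which detect K-injectivity. For the family of local rings the answer is a topological condition, and this condition is sufficient over every commutative ring. Faithfully flat descent holds over all commutative rings of cardinality less than $\aleph_\omega$, and this bound is optimal: over $k[\eps,x_1,x_2,\dots]/(\eps^2)$, where $k$ is a field, it holds if and only if $|k|<\aleph_\omega$. The failure comes from a faithfully flat map $A\to B$ with $\RHom_A(B,A)=0$. As an application of the method, we prove a conjecture of Gruson on $\Ext$ modules over polynomial rings.
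\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with the following question: which changes of rings detect K-injectivity?

It is useful to begin with modules. Let $A$ be a commutative noetherian ring and let $B$ be a faithfully flat $A$-algebra. By work of Christensen--K\"oksal \cite{CK} and Christensen--Iyengar \cite{ChI}, an $A$-module $M$ is injective provided that $\Hom_A(B,M)$ is injective and $\Ext^j_A(B,M)=0$ for $j>0$.

For unbounded complexes, the role of injective modules is played by the K-injective complexes of Spaltenstein \cite{Spal}. These are the complexes $J$ such that $\Hom_A(-,J)$ preserves acyclicity. For any $A$-algebra $B$, the functor $\Hom_A(B,-)$ preserves K-injectivity, and we are interested in the converse. Throughout, $A$ is a commutative ring, and $A$-algebras are central but may be noncommutative. We say that a family $\B=(B_i)$ of $A$-algebras \emph{detects K-injectivity} if a complex $J$ of injective $A$-modules is K-injective whenever each $\Hom_A(B_i,J)$ is K-injective as a complex of left $B_i$-modules.

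Positselski \cite[Example 3.9]{Pos} showed that a finite cover of $\Spec(A)$ by principal open sets detects K-injectivity, for any $A$. The two main theorems of Shaul's paper \cite{Sh} assume that $A$ is noetherian. The first says that the local rings $A_\m$ at the singular maximal ideals detect K-injectivity. The second says that every faithfully flat $A$-algebra does so. We will see that both statements are false for general commutative rings, and that both are true under much weaker hypotheses.

We discuss the local rings first. For an $A$-module $N$, put
\[
\Sing(N)=\{\p\in\Spec(A)\mid N[a^{-1}] \text{ has infinite flat dimension for all } a\notin\p\}.
\]
Call a prime $\p$ \emph{singular} if some finitely presented $A_\p$-module has infinite flat dimension. For noetherian rings this has its usual meaning. Call a subset $Z\subseteq\Spec(A)$ \emph{diffuse} if it is nonempty and, in the constructible topology, $Z$ is closed and $Z\cap\Spec(A_\m)$ has empty interior in $Z$ for every maximal ideal $\m$. Finally, we write $A_0[\eps]$ for the ring of dual numbers over a ring $A_0$, so that $\eps^2=0$. Our first result (Theorem \ref{thm:local}) is:

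\begin{cthm}\label{cthm:local}
For a commutative ring $A$, consider the following conditions.
\begin{enumerate}
\item For every finitely presented $A$-module $N$, the set $\Sing(N)$ has no diffuse subset.
\item The rings $A_\m$, where $\m$ runs over the singular maximal ideals, detect K-injectivity.
\end{enumerate}
Then $(1)$ implies $(2)$. If $A$ is coherent, or is of the form $A_0[\eps]$, the two conditions are equivalent.
\end{cthm}

Condition (1) holds whenever $\Max(A)$ is a countable union of noetherian subspaces (Corollary \ref{cor:max}). It fails for some countable coherent rings (Example \ref{exa:cantor}).

For faithfully flat algebras, Shaul remarks that his argument also applies to a non-noetherian ring, provided that all flat $A$-modules have finite projective dimension and that $B$ has projective dimension at most $1$. Our second result (Theorem \ref{thm:ff}) shows that the last assumption is unnecessary, and finds the exact cardinality at which descent breaks down.

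\begin{cthm}\label{cthm:ff}
\leavevmode
\begin{enumerate}
\item A faithfully flat $A$-algebra $B$ detects K-injectivity in each of the following cases: $|A|<\aleph_\omega$; all flat $A$-modules have finite projective dimension; the $A$-module $B$ is $\aleph_n$-presented for some $n<\omega$.
\item Let $k$ be a field and let $A=k[x_1,x_2,\dots][\eps]$. Every faithfully flat $A$-algebra detects K-injectivity if and only if $|k|<\aleph_\omega$.
\item There is a commutative ring of cardinality $\aleph_\omega$, with only one prime ideal, over which some commutative faithfully flat algebra does not detect K-injectivity.
\end{enumerate}
\end{cthm}

The ring in (2) is coherent, and all of its ideals are countably generated. For $k=\mathbb{C}$, faithfully flat descent of K-injectivity over it is equivalent to $2^{\aleph_0}<\aleph_\omega$, and so is independent of ZFC.

To prove (2) and (3) we construct faithfully flat maps $A\to B$, with $A\ne0$, such that $\RHom_A(B,A)=0$. The closest earlier results are those of Zelich \cite{Ze} and Aoki \cite{Ao}, who constructed faithfully flat maps that are not descendable in the sense of Mathew \cite{Ma}. Zelich works over $k[x_1,x_2,\dots]$ for a large field $k$ and uses the elements $x_i-c$, as we do. Aoki works with Boolean rings of cardinality $\aleph_\omega$. Non-descendability means that $A$ is not in the thick tensor ideal generated by $B$. We need the stronger statement that $A$ is not even in the localizing subcategory generated by $B$.

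The reason is the next criterion (Theorem \ref{thm:criterion}), on which both theorems rest. Here $\Loc(\B)$ is the localizing subcategory of the derived category $\D(A)$ generated by the $B_i$.

\begin{cthm}\label{cthm:criterion}
Let $\B$ be a family of $A$-algebras, each of finite flat dimension over $A$. Consider the following conditions.
\begin{enumerate}
\item $\Loc(\B)=\D(A)$.
\item $\B$ detects K-injectivity.
\item $X\otimes_A N\in\Loc(\B)$ for every acyclic complex $X$ of projective $A$-modules and every $A$-module $N$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $A$ is coherent, then $(2)\Leftrightarrow(3)$. If $A$ is of the form $A_0[\eps]$, all three conditions are equivalent.
\end{cthm}

We do not know whether (3) implies (2) over every commutative ring. Over a noetherian ring, the criterion takes the following form (Corollary \ref{cor:noeth}). It contains both theorems of \cite{Sh}, allows algebras that are not flat, and adds a converse.

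\begin{ccor}
Let $A$ be noetherian. A family $(B_i)$ of $A$-algebras of finite flat dimension detects K-injectivity if and only if for every singular prime $\p$ there is an $i$ with $B_i\Lotimes_A k(\p)\ne0$.
\end{ccor}

The vanishing result behind Theorem \ref{cthm:ff} also proves a conjecture of Gruson, recorded by Thorup in \cite{Th}. See Theorem \ref{thm:gruson}, and the paragraph before it for the cases known earlier.

\begin{cthm}
Let $k$ be a field, let $R=k[x_1,\dots,x_n]$, and let $K$ be the fraction field of $R$. Define $d$ by $\aleph_d=\max\{|k|,\aleph_0\}$. Then $\Ext^j_R(K,R)\neq0$ if and only if $j=\min\{d+1,n\}$.
\end{cthm}

The paper is organized as follows. Section \ref{sec:prel} collects what we need about acyclic complexes of injective modules, and Section \ref{sec:criterion} proves Theorem \ref{cthm:criterion}. Faithfully flat algebras are treated in Section \ref{sec:ff}, and local rings in Section \ref{sec:local}. These two sections are independent of each other. The short Section \ref{sec:gruson} deals with Gruson's conjecture.

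\section{Preliminaries}\label{sec:prel}

Unadorned $\Hom$ and $\otimes$ are over $A$, and complexes are graded cohomologically. We use freely that every complex has a quasi-isomorphism to a K-injective complex of injective modules, and that an acyclic K-injective complex is contractible \cite{Spal}. For a family $\B=(B_i)$, always indexed by a set, let
\[
\B^\perp=\{M\in\D(A)\mid \RHom(B_i,M)=0\text{ for all }i\}.
\]
By Bousfield localization \cite{AJS}, a complex $X$ lies in $\Loc(\B)$ if and only if $\RHom(X,M)=0$ for all $M\in\B^\perp$. In particular, $\Loc(\B)=\D(A)$ if and only if $\B^\perp=0$. Since $A$ generates $\D(A)$, the subcategory $\Loc(\B)$ is closed under $-\Lotimes Y$ for all $Y\in\D(A)$.

A complex $X$ is \emph{pure acyclic} if $X\otimes N$ is acyclic for every module $N$. Equivalently, $\Hom(N,X)$ is acyclic for every finitely presented module $N$. We rely on the following theorem of \v{S}\v{t}ov\'{\i}\v{c}ek, which holds more generally for complexes of pure-injective modules.

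\begin{thm}[{\cite[Theorem 5.4]{Sto}}]\label{thm:sto}
If $X$ is pure acyclic and $J$ is a complex of injective modules, then $\Hom(X,J)$ is acyclic.
\end{thm}

The next facts are essentially known. For the first, compare \cite[Lemma 2.1]{Kr}.

\begin{prop}\label{prop:T}
Let $T$ be an acyclic complex of injective $A$-modules, and let $F$ be an $A$-module of finite flat dimension.
\begin{enumerate}
\item The functor $\Hom(-,T)$ preserves quasi-isomorphisms between bounded below complexes.
\item The complex $\Hom(F,T)$ is acyclic.
\item If $N$ is a module such that $\Hom(\Tor_j^A(F,N),T)$ is acyclic for all $j\geq0$, then $\RHom(F,\Hom(N,T))=0$.
\item If $\Hom(N,T)$ is acyclic for every finitely presented $N$, then $T$ is contractible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $C$ be bounded below and acyclic, and fix $n$. For $m\ll0$, the module $\HH^n(\Hom(C,T))$ is unchanged if $T$ is replaced by its brutal truncation $T^{\ge m}$. This truncation is K-injective, so the module is zero.

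(2), (3) Let $P\to F$ be a projective resolution. A suitable soft truncation $P'$ of $P$ is a bounded flat resolution of $F$. The cone of $P\to P'$ is a bounded above acyclic complex of flat modules. It is therefore pure acyclic, and so is its tensor product with any module $N$. Theorem \ref{thm:sto} gives isomorphisms in $\D(A)$
\[
\RHom(F,\Hom(N,T))\cong\Hom(P\otimes N,T)\cong\Hom(P'\otimes N,T).
\]
For $N=A$ the left side is zero, and by (1) the right side is $\Hom(F,T)$. This proves (2). By (1) again, $\Hom(-,T)$ defines a triangulated functor on $\D^+(A)$. The bounded complex $P'\otimes N$ is built by finitely many triangles from its cohomology modules $\Tor^A_j(F,N)$, and (3) follows.

(4) The hypothesis says that $T$ is pure acyclic. Hence $\Hom(T,T)$ is acyclic by Theorem \ref{thm:sto}, and the identity of $T$ is null-homotopic.
\end{proof}

The following proposition turns a failure of descent into a statement about $\D(A)$. Its first step, passing to the cone of a K-injective resolution, is as in \cite{Sh}.

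\begin{prop}\label{prop:witness}
Let $\B$ be a family of $A$-algebras of finite flat dimension which does not detect K-injectivity. Then there are an acyclic complex $T$ of injective $A$-modules and a finitely presented $A$-module $N$ such that $\Hom(N,T)$ is a nonzero object of $\B^\perp$.
\end{prop}
\begin{proof}
Let $J$ be a complex of injectives which is not K-injective, but for which every $\Hom(B_i,J)$ is K-injective over $B_i$. Choose a quasi-isomorphism $J\to I$ to a K-injective complex of injectives. Its cone $T$ is an acyclic complex of injectives, and is not contractible. By Proposition \ref{prop:T}(4), the complex $\Hom(N,T)$ is not acyclic for some finitely presented $N$.

The complex $\Hom(B_i,T)$ is the cone of a map between K-injective complexes over $B_i$, and it is acyclic by Proposition \ref{prop:T}(2). Hence it is contractible over $B_i$. It follows that
\[
\Hom_A(H,T)\cong\Hom_{B_i}(H,\Hom_A(B_i,T))
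\]
is acyclic for every left $B_i$-module $H$. This applies to $H=\Tor^A_j(B_i,N)$, so Proposition \ref{prop:T}(3) shows that $\Hom(N,T)\in\B^\perp$.
\end{proof}

\section{Descent and generation}\label{sec:criterion}

In this section we prove Theorem \ref{cthm:criterion}. An $A$-module $N$ is \emph{pseudo-coherent} if it has a resolution by finitely generated free modules. Over a coherent ring, every finitely presented module is pseudo-coherent. For a pseudo-coherent module $N$, let $\E_N$ be the cone of the evaluation morphism
\[
\theta_N\colon\RHom(N,A)\Lotimes N\to\RHom(N,N),
\]
and let $e_N\in\HH^0(\E_N)$ be the image of the identity of $N$. This cone is familiar from stable cohomology; see \cite{AV}.

\begin{lem}\label{lem:E}
Let $N$ be a pseudo-coherent $A$-module.
\begin{enumerate}
\item $\E_N\cong X\otimes N$ for some acyclic complex $X$ of projective modules.
\item If $\p\notin\Sing(N)$, then $(\E_N)_\p=0$.
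\item If $A\to K$ is a map to a field whose kernel $\p$ belongs to $\Sing(N)$, then $e_N$ has nonzero image in $\HH^0(\E_N\Lotimes K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P\to N$ be a resolution by finitely generated free modules, and put $P^*=\Hom(P,A)$. Then $\theta_N$ is represented by the natural map $\theta\colon P^*\otimes P\to\Hom(P,P)$.

(1) Choose a quasi-isomorphism $Q\to P^*$, with $Q$ a K-projective complex of projectives, and let $X$ be its cone. The quasi-isomorphisms
\[
P^*\otimes P\leftarrow Q\otimes P\to Q\otimes N,\qquad \Hom(P,P)\to\Hom(P,N)\cong P^*\otimes N
\]
identify $\theta_N$ with the map $Q\otimes N\to P^*\otimes N$, whose cone is $X\otimes N$.

(2) By induction on the flat dimension, $X\otimes F$ is acyclic for every module $F$ of finite flat dimension. Take $F=N_\p$.

(3) Let $\bar P=P\otimes K$, and let $\bar\theta\colon\Hom_K(\bar P,K)\otimes_K\bar P\to\Hom_K(\bar P,\bar P)$ be the natural map. Base change gives a chain map from the cone of $\theta$ to the cone of $\bar\theta$, which sends $e_N$ to the class of the identity of $\bar P$. Its target is a complex over $K$, so in $\D(A)$ it factors through $\E_N\to\E_N\Lotimes K$.

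Suppose that $e_N$ vanishes in $\HH^0(\E_N\Lotimes K)$. Then the identity of $\bar P$ is homotopic to a chain map in the image of $\bar\theta$. Such a map has finite rank, so the total cohomology of $\bar P$ is finite dimensional. Thus $\Tor^A_{j+1}(N,k(\p))=0$ for some $j\geq0$. The $j$-th syzygy $\Omega$ of $N$ in $P$ is finitely presented and satisfies $\Tor_1^A(\Omega,k(\p))=0$. Hence $\Omega_\p$ is free, and so $\Omega[a^{-1}]$ is free for some $a\notin\p$. This contradicts $\p\in\Sing(N)$.
\end{proof}

We can now prove Theorem \ref{cthm:criterion}, with one more condition added.

\begin{thm}\label{thm:criterion}
Let $A$ be a commutative ring, and let $\B=(B_i)$ be a family of $A$-algebras of finite flat dimension. Consider the following conditions.
\begin{enumerate}
\item $\Loc(\B)=\D(A)$.
\item $\B$ detects K-injectivity.
\item $X\otimes N\in\Loc(\B)$ for every acyclic complex $X$ of projective modules and every module $N$.
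\item $\E_N\in\Loc(\B)$ for every pseudo-coherent module $N$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $A$ is coherent, then $(4)\Rightarrow(2)$. If $A=A_0[\eps]$, then $(3)\Rightarrow(1)$.
\end{thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Proposition \ref{prop:witness}, and $(3)\Rightarrow(4)$ follows from Lemma \ref{lem:E}(1).

$(2)\Rightarrow(3)$: Let $I\in\B^\perp$ be a K-injective complex of injectives, and put $T=\Hom(X,I)$. This is an acyclic complex of injective modules. Each $\Hom(B_i,I)$ is acyclic and K-injective over $B_i$, and hence contractible over $B_i$. Therefore
\[
\Hom(B_i,T)\cong\Hom(X,\Hom(B_i,I))
\]
is also contractible over $B_i$. By (2), the complex $T$ is K-injective, so it is contractible. It follows that $\RHom(X\otimes N,I)\cong\Hom(N,T)$ is zero in $\D(A)$. As $I$ was arbitrary, $X\otimes N\in\Loc(\B)$.

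$(3)\Rightarrow(1)$ for $A=A_0[\eps]$: Let $X$ be the acyclic complex $\cdots\xrightarrow{\eps}A\xrightarrow{\eps}A\xrightarrow{\eps}\cdots$, and let $N=A/(\eps)$. Then $X\otimes N=\bigoplus_{n\in\mathbb{Z}}N[n]$, so $N\in\Loc(\B)$. Since $A$ is an extension of $N$ by $N$, we get $A\in\Loc(\B)$.

$(4)\Rightarrow(2)$ for coherent $A$: Suppose that (2) fails. Take $T$ and $N$ as in Proposition \ref{prop:witness}, and put $M=\Hom(N,T)\in\B^\perp$. After shifting $T$, there is a chain map $f\colon N\to T$ which is not null-homotopic. Choose injective resolutions $\iota\colon N\to I_N$ and $A\to I_A$, and a projective resolution $P\to N$. By Proposition \ref{prop:T}(1), there is a chain map $g\colon I_N\to T$ such that $g\iota$ is homotopic to $f$.

Let $h\colon I_A\otimes P\to I_N$ be a chain map representing the isomorphism $A\Lotimes N\cong N$. With these resolutions, $\theta_N$ is the composite
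\[
\Hom(N,I_A)\otimes P\longrightarrow\Hom(N,I_A\otimes P)\xrightarrow{\ h_*\ }\Hom(N,I_N).
\]
By Proposition \ref{prop:T}(1), the complex $\Hom(I_A,T)$ is quasi-isomorphic to $T$, and so is acyclic. Hence $\Hom(I_A\otimes P,T)\cong\Hom(P,\Hom(I_A,T))$ is acyclic, and $gh$ is null-homotopic.

Thus the map $g_*\colon\Hom(N,I_N)\to M$ satisfies $g_*\theta_N=0$ in $\D(A)$, and factors through $\E_N$. The module $N$ is pseudo-coherent, so $\E_N\in\Loc(\B)$ and every morphism $\E_N\to M$ is zero. Hence $g_*=0$ in $\D(A)$. But $\HH^0(g_*)$ sends the class of $\iota$ to the nonzero class of $f$, a contradiction.
\end{proof}

\begin{cor}\label{cor:dual}
Let $\B=(B_i)$ be a family of $A$-algebras of finite flat dimension. The family $(B_i[\eps])$ detects K-injectivity over $A[\eps]$ if and only if $\Loc(\B)=\D(A)$.
\end{cor}
\begin{proof}
Extension and restriction of scalars along $A\to A[\eps]$ are exact and preserve direct sums, and their composite is $M\mapsto M\oplus M$. Hence the $B_i$ generate $\D(A)$ if and only if the $B_i[\eps]$ generate $\D(A[\eps])$. Now apply Theorem \ref{thm:criterion} to $A[\eps]$.
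\end{proof}

\begin{cor}\label{cor:noeth}
Let $A$ be noetherian. A family $\B=(B_i)$ of $A$-algebras of finite flat dimension detects K-injectivity if and only if for every singular prime $\p$ there is an $i$ with $B_i\Lotimes k(\p)\ne0$.
\end{cor}
\begin{proof}
Write $\supp X=\{\p\mid X\Lotimes k(\p)\neq0\}$. By Neeman's classification \cite[Theorem 2.8]{Ne}, a complex $X$ lies in $\Loc(\B)$ if and only if $\supp X\subseteq\bigcup_i\supp B_i$. For finitely generated $N$, Lemma \ref{lem:E} gives $\supp\E_N=\Sing(N)$. A singular prime $\p$ belongs to $\Sing(N)$ for the module $N=A/\p$. A nonsingular prime belongs to no $\Sing(N)$, since a high syzygy of $N$ is free in a neighborhood of it. The result is now the equivalence $(2)\Leftrightarrow(4)$ of Theorem \ref{thm:criterion}.
\end{proof}

\begin{exa}
If $A$ is noetherian and $a_1,\dots,a_c$ is a regular sequence, then $A/(a_1,\dots,a_c)$ detects K-injectivity exactly when every singular prime contains $a_1,\dots,a_c$.

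The assumption on the flat dimension cannot be omitted. If $k$ is a field, the $k[\eps]$-algebra $k$ generates $\D(k[\eps])$. It does not detect K-injectivity, because every complex over $k$ is K-injective, while the complex of injectives $\cdots\xrightarrow{\eps}k[\eps]\xrightarrow{\eps}k[\eps]\xrightarrow{\eps}\cdots$ is not.
\end{exa}

\section{Faithfully flat algebras}\label{sec:ff}

In view of Corollary \ref{cor:dual}, we must decide whether a faithfully flat $A$-algebra generates $\D(A)$. The positive cases come from a known nilpotence argument; see \cite[Proposition 3.32]{Ma} and \cite[Section 4]{ChI}. It uses two classical bounds, valid for $n<\omega$. A flat module has projective dimension at most $n+1$ if it is $\aleph_n$-presented \cite{Je}, or if the ring has cardinality at most $\aleph_n$ \cite[Theorem 7.10]{GJ}.

\begin{prop}\label{prop:small}
Let $B$ be a faithfully flat $A$-algebra. Suppose that all flat $A$-modules have finite projective dimension, or that the $A$-module $B$ is $\aleph_n$-presented for some $n<\omega$. Then $\Loc(B)=\D(A)$.
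\end{prop}
\begin{proof}
The map $A\to B$ splits after tensoring with $B$. It is therefore pure, and $C=B/A$ is flat. The modules $C^{\otimes r}$ have uniformly bounded projective dimension. Indeed, in the first case their direct sum is flat, and in the second case they are all flat and $\aleph_n$-presented.

Let $\eta\colon C[-1]\to A$ be the connecting morphism, whose cone is $B$. Its tensor power $\eta^{\otimes r}$ is an element of $\Ext^r_A(C^{\otimes r},A)$, so it is zero for large $r$. Then $A$ is a direct summand of its cone. On the other hand, $\eta^{\otimes r}$ is a composite of $r$ morphisms whose cones are shifts of the modules $B\otimes C^{\otimes j}$, and these lie in $\Loc(B)$. Hence $A\in\Loc(B)$.
\end{proof}

We turn to the counterexamples. For a commutative ring $R$ and an $R$-module $L$, define
\[
g_R(L)=\inf\{j\mid\Ext^j_R(L,F)\ne0\text{ for some free $R$-module }F\}\in\mathbb{N}\cup\{\infty\}.
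\]
Our goal is a faithfully flat map $A\to B$ with $g_A(B)=\infty$.

\begin{lem}\label{lem:mono}
Let $R\to L$ and $R\to R'$ be maps of commutative rings, with $R'$ free over $R$. Then $g_{R'}(L')\ge g_R(L)$ for every $R'\otimes_RL$-module $L'$.
\end{lem}
\begin{proof}
Put $L''=R'\otimes_RL$, and let $F$ be a free $R'$-module. Since $F$ is free over $R$, the complex $Y=\RHom_{R'}(L'',F)\cong\RHom_R(L,F)$ has no cohomology in degrees less than $g_R(L)$. The same then holds for $\RHom_{L''}(L',Y)\cong\RHom_{R'}(L',F)$.
\end{proof}

We will increase $g$ by forming tensor products over a field. Since the modules involved are not finitely generated, the K\"unneth formula for $\Ext$ is not available. The following notions provide a substitute.

Let $k_0$ be a field and let $\kappa$ be an infinite cardinal. A $k_0$-linear functor $\Phi$ from $k_0$-vector spaces to $k_0$-vector spaces is \emph{$\kappa$-small} if, for every $W$, each element of $\Phi(W)$ comes from $\Phi(W')$ for some subspace $W'\subseteq W$ with $|W'|\le\kappa$. If $\Lambda$ is a commutative $k_0$-algebra, then $\Phi(\Lambda)$ is a $\Lambda$-module by functoriality. A map $\Lambda\to U$ of commutative $k_0$-algebras is \emph{$\kappa$-remote} if
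\[
\Hom_\Lambda(U,\Phi(\Lambda))=0\quad\text{for every $\kappa$-small functor }\Phi.
\]
To verify this, it is enough to show that $f(1)=0$ for every $\Lambda$-linear map $f\colon U\to\Phi(\Lambda)$, because $f(u)$ is the value at $1$ of the map $v\mapsto f(uv)$.

\begin{lem}\label{lem:step}
Let $R\to L$ and $\Lambda\to U$ be maps of commutative $k_0$-algebras. Assume that $k_0$, $R$ and $L$ have cardinality at most $\kappa$, and that $\Lambda\to U$ is $\kappa$-remote. If $g_R(L)\ge r$ for an integer $r\geq0$, then
\[
g_{R\otimes_{k_0}\Lambda}(L\otimes_{k_0}U)\ge r+1.
\]
\end{lem}
\begin{proof}
In this proof tensor products are over $k_0$. A free $R\otimes\Lambda$-module has the form $F=R\otimes\Lambda\otimes V$ for a vector space $V$. Choose a free resolution $G\to L$ over $R$ whose terms have cardinality at most $\kappa$, and set
\[
\Phi(W)=\HH^r\bigl(\Hom_R(G,R\otimes W\otimes V)\bigr).
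\]
A cocycle $G^{-r}\to R\otimes W\otimes V$ takes at most $\kappa$ values. It therefore factors through $R\otimes W'\otimes V$ for a subspace $W'$ with $|W'|\le\kappa$, and it is still a cocycle there. Hence $\Phi$ is $\kappa$-small.

Let $G'\to U$ be a free resolution over $\Lambda$. Then $G\otimes G'$ is a free resolution of $L\otimes U$ over $R\otimes\Lambda$. By adjunction,
\[
\RHom_{R\otimes\Lambda}(L\otimes U,F)\cong\RHom_\Lambda(U,Y),\qquad\text{where } Y=\Hom_R(G,F).
\]
As $F$ is free over $R$, we have $\HH^j(Y)=0$ for $j<r$. Moreover $\HH^r(Y)=\Phi(\Lambda)$ as a $\Lambda$-module. Thus $\RHom_\Lambda(U,Y)$ has no cohomology in degrees less than $r$, and its cohomology in degree $r$ is $\Hom_\Lambda(U,\Phi(\Lambda))=0$.
\end{proof}

For a subset $S$ of a field $k$, let $k[x]_S$ be the ring obtained from $k[x]$ by inverting $x-c$ for all $c\in S$.

\begin{lem}\label{lem:line}
Let $k_0\subseteq k$ be fields, and let $S\subseteq k$ satisfy $|S|>\kappa$. Then $k[x]\to k[x]_S$ is a $\kappa$-remote map of $k_0$-algebras.
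\end{lem}
\begin{proof}
Let $\Phi$ be $\kappa$-small, and let $f\colon k[x]_S\to\Phi(k[x])$ be $k[x]$-linear. The element $f(1)$ is the image of some $w\in\Phi(W)$, where $W\subseteq k[x]$ is a $k_0$-subspace with $|W|\le\kappa$. The nonzero elements of $W$ have at most $\kappa$ roots altogether. So there is $c\in S$ such that the evaluation map $\pi\colon k[x]\to k$ at $c$ is injective on $W$. An injection of vector spaces splits, and hence $\Phi(\pi|_W)$ is injective.

Now $f(1)=(x-c)f((x-c)^{-1})$, and the composite of multiplication by $x-c$ with $\pi$ is zero. Therefore $\Phi(\pi|_W)(w)=\Phi(\pi)(f(1))=0$. We conclude that $w=0$, and so $f(1)=0$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $k$ be a field, let $r\ge1$, and let $S_1,\dots,S_r\subseteq k$ satisfy $|S_i|\ge\aleph_{i-1}$. Then
\[
g_{k[x_1,\dots,x_r]}\bigl(k[x_1]_{S_1}\otimes_k\cdots\otimes_kk[x_r]_{S_r}\bigr)\ge r.
\]
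\end{prop}
\begin{proof}
We argue by induction on $r$, for all fields at once. The case $r=1$ holds because a nonzero element of a free $k[x]$-module is divisible by $x-c$ for only finitely many $c$.

Assume the result for $r$, and let $S_1,\dots,S_{r+1}$ be given. By Lemma \ref{lem:mono} we may shrink these sets so that $|S_i|=\aleph_{i-1}$. Let $k_0\subseteq k$ be the subfield generated by $S_1,\dots,S_r$, and put
\[
R=k_0[x_1,\dots,x_r],\qquad L=k_0[x_1]_{S_1}\otimes_{k_0}\cdots\otimes_{k_0}k_0[x_r]_{S_r}.
\]
Then $k_0$, $R$ and $L$ have cardinality $\kappa=\aleph_{r-1}$, and $g_R(L)\ge r$ by induction. The map $k[x_{r+1}]\to k[x_{r+1}]_{S_{r+1}}$ is $\kappa$-remote over $k_0$ by Lemma \ref{lem:line}. Its tensor product over $k_0$ with $R\to L$ is the required localization of $k[x_1,\dots,x_{r+1}]$, so Lemma \ref{lem:step} completes the induction.
\end{proof}

\begin{prop}\label{prop:counter1}
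Let $k$ be a field with $|k|\ge\aleph_\omega$, and let $A=k[x_1,x_2,\dots]$. There is a commutative faithfully flat $A$-algebra $B$ with $\RHom_A(B,A)=0$.
\end{prop}
\begin{proof}
Choose disjoint subsets $S,S'\subseteq k$ of cardinality $\aleph_\omega$, and put $U_i=k[x_i]_S\times k[x_i]_{S'}$. No prime of $k[x_i]$ contains both $x_i-c$ and $x_i-c'$ with $c\in S$ and $c'\in S'$. Hence $U_i$ is faithfully flat over $k[x_i]$. Let $B=\bigotimes_{i\ge1}U_i$, the tensor product being over $k$. This is a filtered colimit of faithfully flat $A$-algebras, so it is faithfully flat.

The ring $U_1\otimes_k\cdots\otimes_kU_r$ is a product of $2^r$ localizations of $k[x_1,\dots,x_r]$, and Proposition \ref{prop:poly} applies to each of them. Since $A$ is free over $k[x_1,\dots,x_r]$, Lemma \ref{lem:mono} gives $g_A(B)\ge r$. This holds for every $r$.
\end{proof}

The same method can be applied to rings with a single prime ideal, once we have suitable remote maps.

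\begin{lem}\label{lem:nil}
Let $\kappa$ be an infinite cardinal. There is a faithfully flat $\kappa$-remote map $\Lambda\to U$ of commutative $\mathbb{F}_2$-algebras of cardinality at most $\kappa^+$, where $\Lambda$ is nonzero and is generated by elements of square zero.
\end{lem}
\begin{proof}
Put $\lambda=\kappa^+$. By a \emph{system} on an interval of ordinals, over a commutative $\mathbb{F}_2$-algebra, we mean a family of polynomials $\varphi_{\mu\nu}(z)=y_{\mu\nu}z+a_{\mu\nu}$, indexed by the pairs $\mu<\nu$ in the interval, such that
\[
y_{\mu\nu}^2=a_{\mu\nu}^2=0,\qquad \varphi_{\mu\nu}\circ\varphi_{\nu\xi}=\varphi_{\mu\xi}\quad(\mu<\nu<\xi).
\]
In characteristic $2$, linear polynomials whose coefficients have square zero are closed under composition. Consequently, systems on two consecutive intervals with a common endpoint extend, by composition, to a system on their union.

Let $\Lambda$ be the commutative $\mathbb{F}_2$-algebra with generators $y_{\mu\nu},a_{\mu\nu}$ which carries the universal system $\varphi$ on $[0,\lambda)$. The zero system gives a ring map $\Lambda\to\mathbb{F}_2$, so $\Lambda\neq0$. Let $U$ be the colimit of the polynomial rings $\Lambda[z_\mu]$, for $\mu<\lambda$, along the maps $z_\mu\mapsto\varphi_{\mu\nu}(z_\nu)$. Then $U$ is faithfully flat over $\Lambda$, and both rings have cardinality at most $\lambda$. For $\alpha<\lambda$, let $\Lambda_\alpha\subseteq\Lambda$ be the subring generated by the $y_{\mu\nu}$ and $a_{\mu\nu}$ with $\nu\le\alpha$. As $\lambda$ is regular, every subset of $\Lambda$ of cardinality at most $\kappa$ lies in some $\Lambda_\alpha$.

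Let $\Phi$ be $\kappa$-small, and let $f\colon U\to\Phi(\Lambda)$ be $\Lambda$-linear. Choose $\gamma$ such that $f(1)$ comes from $\Phi(\Lambda_\gamma)$. Then choose $\alpha>\gamma$ such that $f(z_\gamma)$ comes from $\Phi(\Lambda_\alpha)$. With $y=y_{\gamma,\alpha+1}$ and $a=a_{\gamma,\alpha+1}$, we have
\begin{equation}\label{eq:f}
f(z_\gamma)=y\,f(z_{\alpha+1})+a\,f(1).
\end{equation}
It suffices to find an $\mathbb{F}_2$-linear map $\pi\colon\Lambda\to\Lambda$ such that
\begin{equation}\label{eq:pi}
\pi(\Lambda_\alpha)=0,\qquad\pi(y\Lambda)=0,\qquad\pi(ab)=b\ \text{ for all }b\in\Lambda_\gamma.
\end{equation}
Indeed, applying $\Phi(\pi)$ to \eqref{eq:f} then gives $f(1)=0$.

Let $Q$ be the $\mathbb{F}_2$-algebra with basis $(q_X)_{X\subseteq\lambda}$, where $q_Xq_Y=q_{X\cup Y}$ if $X\cap Y=\emptyset$, and $q_Xq_Y=0$ otherwise. Over $\Lambda\otimes_{\mathbb{F}_2}Q[t]/(t^2)$, consider the following three systems: the polynomials $\varphi_{\mu\nu}$ on $[0,\gamma]$, the polynomials $q_{[\mu,\nu)}z$ on $[\gamma,\alpha]$, and the constant polynomials $t$ on $[\alpha,\lambda)$. They extend to a system on $[0,\lambda)$, and so define a ring map
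\[
\rho\colon\Lambda\to\Lambda\otimes_{\mathbb{F}_2}Q[t]/(t^2).
\]
By construction, $\rho(b)=b\otimes1$ for $b\in\Lambda_\gamma$, and $\rho(\Lambda_\alpha)\subseteq\Lambda\otimes_{\mathbb{F}_2}Q$. Moreover, $\rho(y)=0$ and $\rho(a)=q_{[\gamma,\alpha)}t$. Define $\pi(b)\in\Lambda$ to be the coefficient of $q_{[\gamma,\alpha)}t$ in $\rho(b)$. Then \eqref{eq:pi} holds.
\end{proof}

\begin{prop}\label{prop:counter2}
There is a faithfully flat map $A\to B$ of commutative rings such that $|A|\le\aleph_\omega$, the ring $A$ has exactly one prime ideal, and $\RHom_A(B,A)=0$.
\end{prop}
\begin{proof}
Tensor products are over $\mathbb{F}_2$. For $n\ge1$, let $\Lambda^{(n)}\to U^{(n)}$ be given by Lemma \ref{lem:nil} with $\kappa=\aleph_{n-1}$. Let $R_n\to L_n$ be the tensor product of the first $n$ of these maps, with $R_0=L_0=\mathbb{F}_2$. The rings $R_n$ and $L_n$ have cardinality at most $\aleph_n$, so Lemma \ref{lem:step} shows inductively that $g_{R_n}(L_n)\ge n$.

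Put $A=\varinjlim R_n$ and $B=\varinjlim L_n$. Then $B$ is faithfully flat over $A$, and $A$ is free over each $R_n$. By Lemma \ref{lem:mono}, we have $g_A(B)=\infty$. Finally, $A$ is nonzero and is generated over $\mathbb{F}_2$ by nilpotent elements, so it has exactly one prime ideal.
\end{proof}

These results combine to give Theorem \ref{cthm:ff}.

\begin{thm}\label{thm:ff}
\leavevmode
\begin{enumerate}
\item A faithfully flat $A$-algebra $B$ detects K-injectivity if $|A|<\aleph_\omega$, or if all flat $A$-modules have finite projective dimension, or if the $A$-module $B$ is $\aleph_n$-presented for some $n<\omega$.
\item For a field $k$, every faithfully flat algebra over $k[x_1,x_2,\dots][\eps]$ detects K-injectivity if and only if $|k|<\aleph_\omega$.
\item There is a commutative ring of cardinality $\aleph_\omega$, with only one prime ideal, over which some commutative faithfully flat algebra does not detect K-injectivity.
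\end{enumerate}
\end{thm}
\begin{proof}
In (1), the first case is contained in the second by the bound of Gruson and Jensen. So (1) follows from Proposition \ref{prop:small} and Theorem \ref{thm:criterion}. This also gives the ``if'' part of (2).

Let $A\to B$ be as in Proposition \ref{prop:counter1} or Proposition \ref{prop:counter2}. Then $\Loc(B)\ne\D(A)$. By Corollary \ref{cor:dual}, the faithfully flat $A[\eps]$-algebra $B[\eps]$ does not detect K-injectivity. This proves the rest of (2), and also (3), where the cardinality is exactly $\aleph_\omega$ because of (1).
\end{proof}

\begin{rem}
The injectivity test for modules from \cite{CK,ChI}, recalled in the introduction, also fails for general rings. In Proposition \ref{prop:counter1}, the module $M=A$ is not injective, although $\Ext^j_A(B,M)=0$ for all $j\geq0$.
\end{rem}

\section{Testing K-injectivity at maximal ideals}\label{sec:local}

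In this section $\Spec(A)$ carries the constructible topology, unless we say otherwise. This topology is compact and Hausdorff. It has a basis consisting of the open and closed sets
\[
C(F,G)=\{\p\mid F\cap\p=\emptyset,\ G\subseteq\p\},
\]
where $F$ and $G$ are finite subsets of $A$. We identify $\Spec(A_\m)$ with the set of primes contained in $\m$. The next two propositions show, in particular, that the rings $A_\m$ generate $\D(A)$ if and only if $\Spec(A)$ has no diffuse subset.

\begin{prop}\label{prop:findZ}
Let $M\in\D(A)$ be nonzero, and assume that $\RHom(A_\m,M)=0$ for all $\m\in\Max(A)$. Then there is a diffuse set $Z$ such that $Z\subseteq V(a)$ for every $a\in A$ with $\RHom(A[a^{-1}],M)=0$.
\end{prop}
\begin{proof}
Write $\Kos(G)$ for the Koszul complex on $G$, and put
\[
M(F,G)=\RHom(A[F^{-1}]\otimes\Kos(G),M).
\]
Call the pair $(F,G)$ \emph{null} if $M(F,G)=0$. A null pair stays null when $F$ and $G$ are enlarged. If $C(F,G)=\emptyset$, then $G$ generates the unit ideal of $A[F^{-1}]$, so $(F,G)$ is null.

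If $(F,G\cup\{s\})$ is null, then $s$ acts invertibly on $M(F,G)$. Also, if a multiplicative set $S$ acts invertibly on some $Y\in\D(A)$, then $Y\cong\RHom(S^{-1}A,Y)$. Taking $S$ to be the powers of $s$, and then $S=A\setminus\m$, we obtain two rules.
\begin{enumerate}
\item[(a)] If $(F\cup\{s\},G)$ and $(F,G\cup\{s\})$ are null, then $(F,G)$ is null.
\item[(b)] If $\m$ is maximal and $(F,G\cup\{s\})$ is null for all $s\notin\m$, then $(F,G)$ is null.
\end{enumerate}
In (b) we used that $\RHom(A_\m,M(F,G))=0$, which follows from the hypothesis by adjunction.

Let $W$ be the union of the sets $C(F,G)$ over all null pairs. We claim that every pair with $C(F,G)\subseteq W$ is null. By compactness, $C(F,G)$ is covered by finitely many sets $C(F_j,G_j)$ with $(F_j,G_j)$ null. Let $H=\bigcup_j(F_j\cup G_j)$. By repeated use of (a), it is enough to show that $(F\cup H',G\cup H'')$ is null for each partition $H=H'\sqcup H''$. This is clear if $C(F\cup H',G\cup H'')$ is empty. Otherwise, choose a prime $\p$ in this set, and $j$ such that $\p\in C(F_j,G_j)$. Then $H''=H\cap\p$, so $F_j\subseteq H'$ and $G_j\subseteq H''$. The pair is thus an enlargement of a null pair, which proves the claim.

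Let $Z=\Spec(A)\setminus W$, a closed set. It is nonempty by the claim, since $(\emptyset,\emptyset)$ is not null. Suppose that $Z\cap C(F,G)\subseteq\Spec(A_\m)$. For $s\notin\m$, the set $C(F,G\cup\{s\})$ does not meet $Z$, so $(F,G\cup\{s\})$ is null by the claim. By (b), the pair $(F,G)$ is null, and hence $Z\cap C(F,G)=\emptyset$. This shows that $Z$ is diffuse. Finally, if $\RHom(A[a^{-1}],M)=0$, then $(\{a\},\emptyset)$ is null, so $Z\subseteq V(a)$.
\end{proof}

For the converse we use Olivier's absolutely flat approximation $A\to A^{\mathrm{abs}}$ \cite{Ol}. The ring $A^{\mathrm{abs}}$ is von Neumann regular, and its spectrum maps homeomorphically onto $\Spec(A)$ with the constructible topology. The idea of using such rings to obstruct generation is due to Stevenson \cite{Ste} and Balchin--G\'omez--Stevenson \cite{BGS}, who applied it to generation by the residue fields and to the local-to-global principle.

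\begin{prop}\label{prop:findE}
Let $Z\subseteq\Spec(A)$ be diffuse. There is a nonzero $A$-module $E$ with the following properties.
\begin{enumerate}
\item $\RHom(A_\m,E)=0$ for all $\m\in\Max(A)$.
\item $\RHom(\E_N,E)\ne0$ for every pseudo-coherent module $N$ with $Z\subseteq\Sing(N)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R$ be the quotient of $A^{\mathrm{abs}}$ whose spectrum is $Z$. The local rings of $R$ are fields, and its principal ideals are generated by idempotents. Let $E$ be the injective hull of $R$ as an $R$-module. For $X\in\D(A)$, adjunction gives
\begin{equation}\label{eq:adj}
\HH^j(\RHom_A(X,E))\cong\Hom_R\bigl(\HH^{-j}(X\Lotimes_AR),E\bigr).
\end{equation}

(1) By \eqref{eq:adj}, we must show that $\Hom_R(A_\m\otimes_AR,E)=0$. Since each $R_\q$ is a field, the support of the $R$-module $A_\m\otimes_AR$ is $Z\cap\Spec(A_\m)$. The image of a nonzero map $A_\m\otimes_AR\to E$ meets $R$ nontrivially, so it contains $eR$ for a nonzero idempotent $e$. The support of $eR$ is then a nonempty open subset of $Z$ contained in $\Spec(A_\m)$. This is impossible, as $Z$ is diffuse.

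(2) Consider the $R$-linear map $R\to\HH^0(\E_N\Lotimes_AR)$ which sends $1$ to the image of $e_N$. By Lemma \ref{lem:E}(3), applied to the fields $R_\q$, it is injective at every prime $\q$ of $R$. It is therefore injective, and the inclusion $R\subseteq E$ extends to a nonzero map $\HH^0(\E_N\Lotimes_AR)\to E$. Now apply \eqref{eq:adj}.
\end{proof}

We arrive at Theorem \ref{cthm:local}.

\begin{thm}\label{thm:local}
For a commutative ring $A$, consider the following conditions.
\begin{enumerate}
\item For every finitely presented $A$-module $N$, the set $\Sing(N)$ has no diffuse subset.
\item The rings $A_\m$, where $\m$ runs over the singular maximal ideals, detect K-injectivity.
\end{enumerate}
Then $(1)$ implies $(2)$. If $A$ is coherent, or is of the form $A_0[\eps]$, then $(2)$ implies $(1)$.
\end{thm}
\begin{proof}
If $\m$ is not singular, then every complex of injective $A_\m$-modules is K-injective. This follows from Proposition \ref{prop:witness}, applied to the empty family over $A_\m$, together with Proposition \ref{prop:T}(2). Hence (2) holds if and only if the full family $\B=(A_\m)_{\m\in\Max(A)}$ detects K-injectivity.

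Suppose that (2) fails. Proposition \ref{prop:witness} gives a nonzero object $M=\Hom(N,T)$ of $\B^\perp$, with $N$ finitely presented. Let $Z$ be the diffuse set attached to $M$ by Proposition \ref{prop:findZ}. If $\p\notin\Sing(N)$, choose $a\notin\p$ such that $N[a^{-1}]$ has finite flat dimension. By Proposition \ref{prop:T}(2), the complex $\Hom(N[a^{-1}],T)$ is acyclic. Proposition \ref{prop:T}(3) then gives $\RHom(A[a^{-1}],M)=0$, so $\p\notin Z$. Thus $Z\subseteq\Sing(N)$, and (1) fails.

Conversely, suppose that $\Sing(N)$ contains a diffuse set for some finitely presented $N$. If $A$ is coherent, then $N$ is pseudo-coherent. If $A=A_0[\eps]$, replace $N$ by $A/(\eps)$. The resolution $\cdots\xrightarrow{\eps}A\xrightarrow{\eps}A$ shows that this module is pseudo-coherent and that $\Sing(N)=\Spec(A)$. In both cases, Proposition \ref{prop:findE} shows that $\E_N\notin\Loc(\B)$. By Theorem \ref{thm:criterion}, the family $\B$ does not detect K-injectivity.
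\end{proof}

\begin{cor}\label{cor:max}
Assume that $\Max(A)$, with the Zariski topology, is a countable union of noetherian subspaces. Then a complex $J$ of injective $A$-modules is K-injective if and only if $\Hom_A(A_\m,J)$ is K-injective over $A_\m$ for every singular maximal ideal $\m$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:local}, it is enough to show that there are no diffuse sets. Write $\Max(A)=\bigcup_{n\ge1}Y_n$ with $Y_n$ noetherian, and suppose that $Z$ is diffuse. We construct finite subsets $\emptyset=G_0\subseteq G_1\subseteq\cdots$ of $A$ such that $V(G_n)$ meets $Z$ but, for $n\geq1$, does not meet $Y_n$.

Among the finite sets $G\supseteq G_{n-1}$ for which $V(G)$ meets $Z$, choose $G_n$ with $V(G_n)\cap Y_n$ minimal. Suppose that this intersection contains some $\m$. The set $Z\cap V(G_n)$ is nonempty and open in $Z$, so it contains a prime $\p\not\subseteq\m$. Adding an element of $\p\setminus\m$ to $G_n$ contradicts minimality. Hence $V(G_n)\cap Y_n=\emptyset$.

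The union of the $G_n$ now generates a proper ideal which lies in no maximal ideal. This is absurd.
\end{proof}

The corollary applies to all rings with noetherian spectrum, and to all rings with countably many maximal ideals. By Theorem \ref{thm:ff}(3), it has no analogue for faithfully flat algebras. In the other direction, the next example shows that Theorem \ref{thm:ff}(1) has no analogue for the local rings.

\begin{exa}\label{exa:cantor}
Let $k$ be any field, and let $A=k[x_1,x_2,\dots][\eps]$. As in \cite{BGS}, consider the closed set $Z=V(x_i^2-x_i\mid i\ge1)$. It consists of maximal ideals, and is homeomorphic to the Cantor set. Each $Z\cap\Spec(A_\m)$ has at most one point, so $Z$ is diffuse. It is contained in $\Sing(N)=\Spec(A)$ for $N=A/(\eps)$. By Theorem \ref{thm:local}, there is a complex $J$ of injective $A$-modules which is not K-injective, although $\Hom_A(A_\m,J)$ is K-injective for every maximal ideal $\m$. If $k$ is countable, then $A$ is a countable coherent ring.
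\end{exa}

\section{A conjecture of Gruson}\label{sec:gruson}

We close with another application of Proposition \ref{prop:poly}. The statement below was conjectured by Gruson; see the introduction of \cite{Th}. Thorup \cite{Th} proved it for $j=1$, which settled an older conjecture of Jensen. Nakamura \cite{Na} gave a partial answer, covering fields of cardinality $\aleph_1$. He also proved that a polynomial ring $R$ in finitely many variables over any field has full cosupport. In particular, $\RHom_R(K,R)\ne0$ for its fraction field $K$. What remains to be shown is vanishing in low degrees.

\begin{thm}\label{thm:gruson}
Let $k$ be a field, let $R=k[x_1,\dots,x_n]$, and let $K$ be the fraction field of $R$. Define the ordinal $d$ by $\aleph_d=\max\{|k|,\aleph_0\}$. Then $\Ext^j_R(K,R)\neq0$ if and only if $j=\min\{d+1,n\}$.
\end{thm}
\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$ and put $r=\min\{d+1,n\}$. The projective dimension of $K$ is at most $n$, the global dimension of $R$. If $d$ is finite, it is also at most $d+1$ by \cite[Theorem 7.10]{GJ}, because $K$ is flat and $|R|=\aleph_d$. Hence $\Ext^j_R(K,R)=0$ for $j>r$.

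If $k$ is finite, then $r=1$, and $\Hom_R(K,R)=0$. If $k$ is infinite, then $|k|\ge\aleph_{r-1}$, so Proposition \ref{prop:poly} applies with $S_1=\dots=S_r=k$. Since $R$ is free over $k[x_1,\dots,x_r]$, Lemma \ref{lem:mono} gives $g_R(K)\ge r$. In both cases, $\Ext^j_R(K,R)=0$ for $j<r$. As $\RHom_R(K,R)\ne0$ by Nakamura's theorem, it follows that $\Ext^r_R(K,R)\ne0$.
\end{proof}

\end{document}
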